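\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\JJ}{\mathbf J}
\newcommand{\HH}{\mathrm H}
\newcommand{\HL}{\mathrm H_{\mm}}
\newcommand{\RG}{\mathbf R\Gamma_{\mm}}
\newcommand{\RHom}{\mathbf R\mathrm{Hom}}
\newcommand{\gHom}{{}^*\mathrm{Hom}}
\newcommand{\gExt}{{}^*\mathrm{Ext}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
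\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\HT}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A criterion for Jouanolou duality]{A criterion for Jouanolou duality, Morley forms, and blowup algebras of ideals with many generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jouanolou duality, weakly Gorenstein rings, Morley forms, Noether different, approximation complex, symmetric algebra, Rees algebra.}

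\begin{abstract}
We give a necessary and sufficient condition for a positively graded Noetherian ring to satisfy Jouanolou duality up to a given cohomological degree. It contains the theorem of Cid-Ruiz, Polini and Ulrich on weakly Gorenstein rings, and it applies to rings with no weak generator. We settle their conjecture on Morley forms: the second part is true, and the first is false in general but true for the symmetric algebras of ideals in their duality theorem. Finally, we extend their duality for blowup algebras from $d+1$ forms in $d$ variables to ideals with any number of generators, under a depth hypothesis that we prove to be necessary.
\end{abstract}

\maketitle

\section{Introduction}

\noindent 1.1. \textbf{Jouanolou duality beyond weakly Gorenstein rings.}
\smallskip

Let $S$ be a positively graded Noetherian algebra over a ring $T$, with irrelevant ideal $\mm$. The elements of $\HL^0(S)$ are the inertia forms of elimination theory, and those of degree zero define the image of $\Proj(S)\to\Spec(T)$. Jouanolou discovered that, for a complete intersection with $\dim S=\dim T$, they can be found by linear algebra over $T$: the modules $\HL^j(S)$ are shifts of $\gExt^j_T(S,T)$ (\cite{Jo96,Jo97}).

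The widest extension of this duality known to us is due to Cid-Ruiz, Polini and Ulrich \cite[Theorem 2.8]{CPU}. They take $T$ to be Gorenstein and local, and $S$ to be a perfect quotient of $T[x_1,\dots,x_d]$ of codimension $c$. They also require $S$ to be \emph{$(i+1)$-weakly Gorenstein} with respect to $\mm$. This means that one homogeneous element $y\in\omega_S$, a \emph{weak generator}, generates the canonical module at the minimal primes of $S$ and at all primes of height at most $i+1$ that contain $\mm$. With $\delta=-\deg y$, their conclusion is that
\begin{equation}\label{eq_CPU}
\HL^j(S)\;\cong\;\gExt_T^{\,j+c-d}(S,T)(-\delta)\qquad\text{for } j\le i .
\end{equation}

Our first main result replaces all of these hypotheses by a necessary and sufficient condition. Let $S$ be any positively graded Noetherian ring, and set $A=S_0$. Multiplication defines a morphism
$$
\nu:\ \RG(S)\longrightarrow \mathbf R\,\gHom_A\big(S,\RG(S)_\delta\big)(-\delta).
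$$
We prove that $\nu$ is bijective on cohomology in degrees at most $i$ if and only if
\begin{itemize}
\item $\Ext^j_S(A,S)$ is concentrated in degree $\delta$ for $j\le i$, and
\item the natural map $\Ext^{i+1}_S(A,S)\to \HL^{i+1}(S)$ is injective.
\end{itemize}
When this condition fails, the truncation $\tau_{\le i}\RG(S)$ admits no duality of this kind, whatever coefficients are used (see Theorem \ref{thm_criterion}).

The isomorphisms \eqref{eq_CPU} and the accompanying perfect pairing are special cases (see Corollaries \ref{cor_module} and \ref{cor_CPU}). Moreover, weak generators can be dispensed with when $S_0=T$ is Cohen-Macaulay and factorial, for instance a polynomial ring over a field. It then suffices that $S_P$ be Gorenstein for the primes $P\supset\mm$ with $\depth S_P\le i+1$ (see Theorem \ref{thm_local}). This purely local hypothesis is strictly weaker, even for perfect algebras (see Example \ref{ex_no_generator}).

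The principle that a Gorenstein condition on $\RHom_S(A,S)$ yields a duality for $\RG(S)$ is known from work of Dwyer, Greenlees and Iyengar \cite{DGI} and from the theory of Artin--Schelter Gorenstein algebras (see, e.g., \cite{MM}). What we add is its exact form in a bounded range, over an arbitrary base.

\medskip
\noindent 1.2. \textbf{The conjecture on Morley forms.}
\smallskip

Suppose, in the setting of \eqref{eq_CPU}, that $S$ is standard graded, $S_0=T$, $c=d$ and $i=0$. Let $\eta:S\otimes_TS\to S$ be the multiplication map, and let $\DD$ be its kernel. Let $\varepsilon:S\otimes_TS\to S$ be reduction of the second factor modulo $\mm$. In \cite{CPU} the duality is made explicit by the components of an element $\Delta\in 0:\DD$, called Morley forms. The formula involves a division, which can be avoided exactly when $\varepsilon(\Delta)$ generates $0:_S\mm$. Cid-Ruiz, Polini and Ulrich conjectured the following \cite[Conjecture 2.14]{CPU}:
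\begin{enumerate}[\rm (C1)]
\item $\varepsilon(0:\DD)=0:_S\mm$.
\item If $T$ is a domain, then the Noether different $\eta(0:\DD)$ equals $\rank_T(S)\cdot\varepsilon(0:\DD)$.
\end{enumerate}
They verified both statements over the total ring of fractions of $T$. We prove (C2) in Theorem \ref{thm_C2}. In Theorem \ref{thm_C1} we show that (C1) fails, over every field $\kk$, for
$$
S=\kk[s,t]_{(s,t)}[x_1,x_2]\big/(sx_2-tx_1,\ x_1^2,\ x_1x_2).
$$
However, (C1) does hold for all the symmetric algebras of \cite[Theorem 5.3]{CPU}, and for these we give a closed formula for $\Delta$ (see Theorem \ref{thm_Morley_Sym}).

\medskip
\noindent 1.3. \textbf{Applications to blowup algebras.}
\smallskip

Let $I\subset R=\kk[x_1,\dots,x_d]$ be an ideal of height $g\ge2$ generated by $n$ forms of degree $D$. Let $T=\kk[y_1,\dots,y_n]$, and let $\cA$ be the kernel of the map from $\Sym(I)$ onto the Rees algebra of $I$. Set
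$$
\delta=(g-1)D-d,\qquad \beta=n-g+1,\qquad e=n-1-d .
$$
Assume that $I$ satisfies the conditions $G_d$ and $\mathrm{SD}_1$, which are recalled in Section \ref{sec_Z}. Then $\cA=\HL^0(\Sym(I))$. For $n=d+1$, \cite[Theorem 5.3(ii)]{CPU} identifies $\HL^i(\Sym(I))$ with $\gExt_T^i(\Sym(I),T)(-\delta,-\beta)$ for $0\le i\le d-1$. The dualities used in \cite{KPU,We} require the symmetric algebra to be a complete intersection.

For $n\ge d+2$ this identification is never correct. Indeed, $\cA_{(0,*)}$ is then a proper ideal of $T$ of height at least two, so it is not reflexive. We show that the duality survives if $\Sym(I)$ is replaced on the right by the approximation complex $\cZ$. This is an explicit linear complex of free $T$-modules, and it resolves $\Sym(I)$ when $n=d+1$. For every $n$ and every $I$ satisfying $G_d$, we prove the following (see Theorems \ref{thm_SD1}, \ref{thm_SD2} and \ref{thm_Morley_Sym}).
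\begin{enumerate}[\rm (i)]
\item There are bigraded isomorphisms
$$
\HL^i(\Sym(I))\;\cong\;\gExt_T^{\,i+e}(\cZ,T)(-\delta,-\beta)\qquad\text{for all } 0\le i\le d-1
$$
if and only if $I$ satisfies $\mathrm{SD}_2$. For $n=d+1$, this condition is equivalent to $\mathrm{SD}_1$.
\item Under $\mathrm{SD}_1$ the isomorphisms hold for $1\le i\le d-1$. For $i=0$ the right hand side is the quotient of $\cA$ by the ideal generated by its elements of $\mathbf y$-degree at most $d-g+1$.
\item For $n\ge d+1$, the isomorphism for $i=0$ is inverted, with no division, by contraction with one explicit element of $\Sym^{d-g+2}(I)\otimes_\kk Z_e$. Here $Z_e$ is a module of Koszul cycles.
\end{enumerate}
In particular, we obtain a description of $\cA$ for all zero dimensional ideals and all licci ideals satisfying $G_d$ that are generated in one degree. Statements (i) and (ii) are in fact proved for ideals in any Gorenstein local ring as well.

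The main ingredient is an unconditional comparison of $\cZ$ with its derived dual (see Theorem \ref{thm_cone}). It extends the computation of $\omega_{\Sym(I)}$ in \cite[Theorem 4.6]{CPU}, from which we take the idea of resolving the last $g-1$ modules of cycles by the tail of the Koszul complex. The closest other work is that of Chardin, Na\'eliton and Tran \cite{CNT}. They use dualities for Koszul cycles to study residual intersections, and in their description of the canonical module $\mathrm{SD}_1$ and $\mathrm{SD}_2$ play roles parallel to those above. For perfect ideals of height two, $\cZ$ is a Koszul complex and its self-duality is classical. Morley forms for Koszul complexes with more equations than variables are due to Jouanolou \cite{Jo09}.

\medskip
\noindent\textbf{Outline.}
Section \ref{sec_criterion} contains the criterion for Jouanolou duality. Section \ref{sec_Morley} treats Morley forms and the statements (C1) and (C2). We compute the dual of the approximation complex in Section \ref{sec_Z} and derive the dualities for blowup algebras in Section \ref{sec_blowup}. Section \ref{sec_families} applies them to some families of ideals.

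\section{A criterion for Jouanolou duality}\label{sec_criterion}

In this section we characterize the graded rings that satisfy Jouanolou duality.

For complexes we write $\HH_p=\HH^{-p}$. The truncations $\tau_{\le i}$, $\tau_{>i}$ and the number $\inf X=\inf\{j\mid \HH^j(X)\ne0\}$ refer to cohomological degree. Let $X$ be bounded below. Over a Noetherian local ring with residue field $k$, we set $\depth X=\inf\RHom(k,X)$. This is also the least degree in which $X$ has nonzero local cohomology. We use the depth lemma for exact triangles, the inequality $\depth\RHom(N,X)\ge\depth X$ for finitely generated modules $N$, and the formula
\begin{equation}\label{eq_inf}
\inf X=\inf\nolimits_{\pp}\,\depth X_\pp,
\end{equation}
which holds over any Noetherian ring (see \cite{FI}).

\begin{setup}\label{setup_general}
Let $S=\bigoplus_{a\ge0}S_a$ be a Noetherian graded ring, $\mm=\bigoplus_{a>0}S_a$, and $A=S_0=S/\mm$. Let $\delta$ be an integer. For a bounded below complex $\Lambda$ of $A$-modules, define the complex of graded $S$-modules
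$$
\JJ(\Lambda)=\mathbf R\,\gHom_A(S,\Lambda)(-\delta),\qquad\text{where }\ \gHom_A(N,Q)=\bigoplus\nolimits_a\Hom_A(N_{-a},Q).
$$
\end{setup}

The functor $\gHom_A(S,-)(-\delta)$ is right adjoint to the exact functor $N\mapsto N_\delta$, so it preserves injective objects. The unit of the adjunction sends $v\in N_a$ to the multiplication map $S_{\delta-a}\to N_\delta$, $s\mapsto sv$. For a bounded below complex $X$ of graded $S$-modules, it gives a natural morphism
$$
\nu_X:X\longrightarrow\JJ(X_\delta)
$$
that is the identity in degree $\delta$. The module $\gHom_A(S,Q)(-\delta)$ is $\mm$-torsion, and the annihilator of $\mm$ in it is its component $Q$ of degree $\delta$. Therefore
\begin{equation}\label{eq_socle}
\RHom_S(A,\JJ(\Lambda))=\JJ(\Lambda)_\delta=\Lambda,\quad\text{placed in degree }\delta .
\end{equation}

\begin{definition}
The ring $S$ satisfies \emph{Jouanolou duality up to $i$}, with \emph{socle degree} $\delta$ and \emph{coefficients} $\Lambda$, if $\tau_{\le i}\RG(S)\cong\tau_{\le i}\JJ(\Lambda)$ in the derived category of graded $S$-modules.
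\end{definition}

If $A$ is a quotient of $T$ and $\Lambda=\RHom_T(A,T)[c-d]$, then taking cohomology gives \eqref{eq_CPU}. If $i=\grade\mm$, the left hand truncation is a single module, and the definition concerns an abstract isomorphism of graded modules. For larger $i$ it asks that the isomorphisms in the various cohomological degrees come from one morphism of complexes.

The next lemma is the core of the argument.

\begin{lemma}\label{lem_key}
Let $X$ be a bounded below complex of graded $S$-modules with $\mm$-torsion cohomology. If $\Ext^j_S(A,X)$ is concentrated in degree $\delta$ for $j\le i+1$, then $\HH^j(\nu_X)$ is bijective for $j\le i$.
\end{lemma}

\begin{proof}
If $Y$ has $\mm$-torsion cohomology and $j=\inf Y$ is finite, then $\Ext^j_S(A,Y)=0:_{\HH^j(Y)}\mm$ is nonzero. Hence
\begin{equation}\label{eq_nak}
\inf\RHom_S(A,Y)=\inf Y .
\end{equation}

Consider the exact sequence of complexes $0\to X_{>\delta}\to X\to X/X_{>\delta}\to0$. The module $A$ has a graded free resolution that starts with $S$ and whose other terms are generated in positive degrees. So $\RHom_S(A,X/X_{>\delta})$ vanishes in degrees above $\delta$, and it equals $X_\delta$ in degree $\delta$. In particular, $\Ext^j_S(A,X_{>\delta})$ and $\Ext^j_S(A,X)$ agree in degrees above $\delta$. If $j=\inf X_{>\delta}$ is finite, the first of these modules is nonzero and lives in such degrees. The hypothesis thus gives $\inf X_{>\delta}\ge i+2$.

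The long exact sequence now shows that
$$
\Ext^j_S(A,X)=\Ext^j_S(A,X)_\delta\longrightarrow \HH^j(X_\delta)
$$
is bijective for $j\le i$ and injective for $j=i+1$. By \eqref{eq_socle}, this map is $\Ext_S^j(A,\nu_X)$. So the cone $Y$ of $\nu_X$ satisfies $\inf\RHom_S(A,Y)\ge i+1$, and \eqref{eq_nak} gives $\inf Y\ge i+1$.
\end{proof}

We can now prove our first main result.

\begin{theorem}[Criterion for Jouanolou duality]\label{thm_criterion}
Assume Setup \ref{setup_general}. For every integer $i$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $S$ satisfies Jouanolou duality up to $i$ with socle degree $\delta$ and some coefficients.
\item $\HH^j(\nu_{\RG(S)})$ is bijective for $j\le i$.
\item $\Ext^j_S(A,S)$ is concentrated in degree $\delta$ for $j\le i$, and the natural map $\Ext^{i+1}_S(A,S)\to\HL^{i+1}(S)$ is injective.
\end{enumerate}
These conditions hold whenever $\Ext^j_S(A,S)$ is concentrated in degree $\delta$ for $j\le i+1$. When they hold, the possible coefficients are exactly the complexes $\Lambda$ with $\tau_{\le i}\Lambda\cong\tau_{\le i}\RHom_S(A,S)_\delta$.
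\end{theorem}

\begin{proof}
Set $X=\RG(S)$, so that $\RHom_S(A,X)=\RHom_S(A,S)$. For any bounded below complex $Y$, the triangle $\tau_{\le i}Y\to Y\to\tau_{>i}Y$ gives
\begin{equation}\label{eq_trunc}
\begin{aligned}
\tau_{\le i}\RHom_S(A,\tau_{\le i}Y)&=\tau_{\le i}\RHom_S(A,Y),\\
\Ext_S^{i+1}(A,\tau_{\le i}Y)&=\Ker\big(\Ext_S^{i+1}(A,Y)\to\HH^{i+1}(Y)\big).
\end{aligned}
\end{equation}

Clearly (b) implies (a). Assume (a), with coefficients $\Lambda$, and compare \eqref{eq_trunc} for $Y=X$ and $Y=\JJ(\Lambda)$. In the second case, \eqref{eq_socle} shows that the first line is $\tau_{\le i}\Lambda$ in degree $\delta$ and that the second line is zero. This proves (c), and it shows that $\tau_{\le i}\Lambda\cong\tau_{\le i}\RHom_S(A,S)_\delta$. Every complex with this truncation serves as coefficients, since $\tau_{\le i}\JJ(\Lambda)$ depends only on $\tau_{\le i}\Lambda$.

Assume (c). By \eqref{eq_trunc}, Lemma \ref{lem_key} applies to $X'=\tau_{\le i}X$. The maps $X'\to X$ and $\JJ(X'_\delta)\to\JJ(X_\delta)$ are bijective on $\HH^j$ for $j\le i$, so (b) follows from the naturality of $\nu$. The remaining assertion is Lemma \ref{lem_key} applied to $X$.
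\end{proof}

With coefficients in a module, the theorem reads as follows. The last assertion is condition (b) for $j=h$.

\begin{corollary}\label{cor_module}
Let $h=\grade\mm\le i$, and let $L$ be an $A$-module. Then $S$ satisfies Jouanolou duality up to $i$ with socle degree $\delta$ and coefficients $L[-h]$ if and only if
$$
\Ext^h_S(A,S)\cong L(-\delta),\qquad \Ext_S^j(A,S)=0\ \text{ for }h<j\le i,
$$
and $\Ext^{i+1}_S(A,S)\to\HL^{i+1}(S)$ is injective. In this case $\HL^j(S)\cong\gExt_A^{\,j-h}(S,L)(-\delta)$ for $j\le i$, and multiplication induces isomorphisms $\HL^h(S)_a\to\Hom_A\big(S_{\delta-a},\HL^h(S)_\delta\big)$ for all $a$.
\end{corollary}

\subsection{Comparison with the weakly Gorenstein condition}
We first recover \cite[Theorem 2.8]{CPU}. Neither finite projective dimension nor generation at the minimal primes is needed.

\begin{corollary}\label{cor_CPU}
Let $T$ be a Gorenstein local ring, and let $S$ be a Cohen-Macaulay graded quotient of codimension $c$ of a positively graded polynomial ring $B=T[x_1,\dots,x_d]$. Suppose that $y\in[\omega_S]_{-\delta}$ generates $\omega_S$ at every prime $P\supset\mm$ with $\HT P\le i+1$. Then $S$ satisfies Jouanolou duality up to $i$, and \eqref{eq_CPU} holds.
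\end{corollary}

\begin{proof}
Since $\RHom_B(T,\omega_B)=T[-d]$, adjunction gives $\RHom_S(A,\omega_S)=\RHom_T(A,T)[c-d]$, placed in degree zero. Let $Q$ be the cone of $y:S(\delta)\to\omega_S$, and let $P\supset\mm$. If $\HT P\le i+1$, then $Q_P$ is exact because $\omega_S$ is faithful. Otherwise $\depth Q_P\ge\HT P-1\ge i+1$. By \eqref{eq_inf}, $\inf\RHom_S(A,Q)\ge i+1$. Thus $\Ext_S^j(A,S)(\delta)\to\Ext_S^j(A,\omega_S)$ is bijective for $j\le i$ and injective for $j=i+1$. Now apply Theorem \ref{thm_criterion}.
\end{proof}

The next theorem involves no global element of $\omega_S$, and $S$ need not be Cohen-Macaulay.

\begin{theorem}\label{thm_local}
In Setup \ref{setup_general}, suppose that $T=S_0$ is a Cohen-Macaulay domain, and let $h=\grade\mm\le i$.
\begin{enumerate}[\rm (i)]
\item Suppose that $S_P$ is Gorenstein for all primes $P\supset\mm$ with $\depth S_P\le i+1$. Then $S$ satisfies Jouanolou duality up to $i$, for some socle degree $\delta$. If $T$ is factorial, one can take the coefficients to be $T[-h]$, so that
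$$
\HL^j(S)\;\cong\;\gExt_T^{\,j-h}(S,T)(-\delta)\qquad\text{for } j\le i .
$$
\item Conversely, suppose that $T$ is Gorenstein and that $S$ satisfies Jouanolou duality up to $i$ with coefficients $T[-h]$. Then $S_P$ is Gorenstein for all primes $P\supset\mm$ with $\HT P\le i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y=\RHom_S(T,S)$ and $L=\HH^h(Y)$, and note that $\inf Y=h$. For $\pp\in\Spec T$ write $P=\pp+\mm$. By adjunction,
\begin{equation}\label{eq_Bass}
\RHom_{T_\pp}(k(\pp),Y_\pp)=\RHom_{S_P}(k(\pp),S_P),\qquad\text{so}\quad\depth Y_\pp=\depth S_P .
\end{equation}

(i) Call $\pp$ \emph{good} if $S_P$ is Gorenstein, and \emph{bad} otherwise. Some $P\supset\mm$ has $\depth S_P=h$. That ring is Gorenstein, so $\HT P=h\le\HT\mm$ and $P=\mm$. Thus $\HT\mm=h$ and the zero ideal is good.

If $\pp$ is good, then $Y_\pp=L_\pp[-h]$ and $L_\pp$ is a canonical module of $T_\pp$. If $\pp$ is bad, then $\depth Y_\pp\ge i+2$, and the triangle
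\begin{equation}\label{eq_triangle}
L[-h]\longrightarrow Y\longrightarrow\tau_{>h}Y
\end{equation}
gives $\depth L_\pp\ge2$. Hence $L$ is torsion-free of rank one and satisfies Serre's condition $(S_2)$. In particular, $L$ is an indecomposable $T$-module, so it is concentrated in one degree $\delta$.

For $a\neq\delta$, the direct summand $Y_a$ of $Y$ is exact at good primes and has depth at least $i+2$ at bad ones. By \eqref{eq_inf}, $\inf Y_a\ge i+2$. So Theorem \ref{thm_criterion} gives the duality.

If $T$ is factorial, then $L\cong T$. For bad $\pp$, the standard inequality $\depth S_P\le\depth S_\mm+\dim S_P/\mm S_P$ gives $\depth L_\pp[-h]=\dim T_\pp+h\ge i+2$. By \eqref{eq_triangle}, $\tau_{>h}Y$ has depth at least $i+1$ at bad primes. It is exact at good ones, so $\tau_{\le i}Y\cong T[-h]$ by \eqref{eq_inf}.

(ii) Here $\tau_{\le i}Y\cong T[-h]$. By \eqref{eq_Bass}, the Bass numbers of $S_P$ of index at most $i$ add up to at most $1$. Those of index $\depth S_P$ and $\dim S_P$ are nonzero. So if $\dim S_P\le i$, then $S_P$ is Cohen-Macaulay of type one.
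\end{proof}

\begin{example}\label{ex_no_generator}
(i) Let $T=\kk[s,t]_{(s,t)}$ and $S=T[x_1,x_2]/(tx_1,sx_2,x_1x_2)$. This algebra is perfect of codimension two, and $\omega_S$ is the cokernel of the Hilbert--Burch matrix $\left(\begin{smallmatrix}s&x_1&0\\ t&0&x_2\end{smallmatrix}\right)$. It becomes a complete intersection when $s$ or $t$ is inverted, so Theorem \ref{thm_local}(i) applies with $h=i=0$. But for any $y\in\omega_S$, the module $\omega_S/(Sy+\mm\omega_S)$ is the cokernel of a $2\times2$ matrix over $T$ whose determinant is not a unit. It has positive dimension, so $S$ is not $1$-weakly Gorenstein.

(ii) Let $S$ be defined by the $2\times2$ minors of a generic $r\times(r+1)$ matrix, $r\ge2$. Give the entries $t_1,\dots,t_r$ of the first column degree $0$, and the other entries degree $1$. Then $h=r$, and $S$ is a Cohen-Macaulay isolated singularity of dimension $2r$. Theorem \ref{thm_local}(i) gives the duality up to $2r-2$. On the other hand, $\omega_S\cong(t_1,\dots,t_r)S$ by \cite[Chapter 8]{BV}, so $\omega_S/\mm\omega_S\cong(t_1,\dots,t_r)T$. No single element generates this ideal in codimension one. Hence $S$ is not $(r+1)$-weakly Gorenstein, and the weakly Gorenstein condition reaches none of the nonzero modules $\HL^j(S)$.
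\end{example}

\begin{example}
Neither implication in Theorem \ref{thm_local} can be reversed. Let $T=\kk[[t]]$ and $h=i=0$. The one-dimensional ring $S=T[x_1,x_2]/(tx_1,tx_2,x_1x_2)$ is not Gorenstein, yet $\HL^0(S)=tT\cong\gHom_T(S,T)$. The ring $S=T[x_1,x_2]/(x_1x_2,x_2^2-tx_1^2,x_1^3)$ has $T$-basis $1,x_1,x_2,x_1^2$ and is generically Gorenstein. The duality fails for it, because the pairing $S_1\otimes_TS_1\to S_2$ has determinant $t$.
\end{example}

\section{Morley forms and the Noether different}\label{sec_Morley}

In this section we make local duality explicit for a free complex, and then we decide (C1) and (C2).

\begin{setup}\label{setup_Theta}
Let $T$ be a Noetherian ring and $B=T[x_1,\dots,x_d]$ a positively graded polynomial ring. Set $\mm=(x_1,\dots,x_d)$ and $b=\sum_j\deg x_j$. Let $(F,\partial)$ be a bounded complex of finitely generated graded free $B$-modules with fixed homogeneous bases, and let $F^*=\Hom_B(F,B)$. Over $B\otimes_TB=T[\mathbf x,\mathbf x']$ define the matrices
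$$
\partial^{(j)}=\partial(x_1',\dots,x_j',x_{j+1},\dots,x_d),\qquad
\nabla_j=\frac{\partial^{(j-1)}-\partial^{(j)}}{x_j-x_j'},\qquad
\Theta=\nabla_d\cdots\nabla_1 .
$$
The matrix $\Theta$ lowers homological degree by $d$. We regard its block from $F_q$ to $F_{q-d}$ as an element $\Theta_q\in F_q^*\otimes_TF_{q-d}$ of degree $-b$. Here $\mathbf x$ acts on the first factor and $\mathbf x'$ on the second.
\end{setup}

For a Koszul complex on $d$ elements, $\Theta_d$ is, up to sign, a determinant of the kind from which Jouanolou obtains his Morley forms. Bezoutians of free resolutions were introduced by Andersson \cite[Section 5]{An} in the analytic setting, and products of divided differences are used for matrix factorizations by Carqueville and Murfet \cite{CM}. We prove the version that we need.

\begin{proposition}\label{prop_Theta}
Assume Setup \ref{setup_Theta}.
\begin{enumerate}[\rm (i)]
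\item There are graded $B$-isomorphisms $\lambda:\gExt_T^{\,q-d}(F,T)\to\HL^q(F^*)(-b)$ with the following property. For a cocycle $u\in\gHom_T(F_{q-d},T)$, the image of $\lambda([u])$ in $\HH^q(F^*)(-b)$ is the class of $(1\otimes u)(\Theta_q)$.
\item If $F_q=0$ for $q<0$ and $q>d$, then each $x_j-x_j'$ annihilates the image of $\Theta_d$ in $\HH^d(F^*)\otimes_T\HH_0(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $N_j=T[x_1^{-1},\dots,x_j^{-1},x_{j+1},\dots,x_d]$. This is a $B$-module in which a product of monomials is zero if it has a positive exponent in one of $x_1,\dots,x_j$. Thus $N_0=B$ and $N_d=\gHom_T(B,T)$. There are exact sequences
$$
0\to N_{j-1}(-\deg x_j)\xrightarrow{\ x_j\ }(N_{j-1})_{x_j}\to N_j\to0,
$$
and $\RG$ vanishes on their middle terms. So the composite $N_d\to B(-b)[d]$ of the connecting morphisms identifies the $\mm$-torsion module $N_d$ with $\RG(B)(-b)[d]$. Applying $\Hom_B(F,-)$ gives $\lambda$, whose sign we are free to normalize.

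Let $\phi\in\Hom_B(F,N_j)$ be a cocycle, written as a row vector. Lift it to $(N_{j-1})_{x_j}$ by the same Laurent polynomials. Then $\phi\,\partial$ involves only positive powers of $x_j$, and the connecting map sends $\phi$ to $x_j^{-1}\phi\,\partial$. For $a,k\ge0$, the constant term with respect to $x'$ of
$$
x'^{\,-k}\cdot\frac{x^a-x'^{\,a}}{x-x'}
$$
is $x^{a-k-1}$ if $a>k$, and is zero otherwise. Write the first $j$ variables of $N_j$ with primes. The connecting map then sends $\phi$ to the constant term of $\phi\,\nabla_j$ with respect to $x_j'$, where monomials with a positive exponent in one of $x_1',\dots,x'_{j-1}$ are discarded.

Now iterate from $j=d$ down to $j=1$. The matrices $\nabla_1,\dots,\nabla_{j-1}$ do not involve $x_j'$, and the discarded monomials cannot contribute to a later constant term. So the composite sends $\phi$ to the constant term of $\phi(\mathbf x')\,\Theta$ with respect to $\mathbf x'$. If $\phi$ corresponds to $u$, this is $(1\otimes u)(\Theta_q)$.

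(ii) Each $\partial^{(j)}$ has square zero, so $\partial^{(j)}\nabla_j=-\nabla_j\partial^{(j-1)}$. Let $\Theta'$ be the product defining $\Theta$ with $\nabla_j$ omitted. Then
$$
(x_j-x_j')\,\Theta=\nabla_d\cdots\nabla_{j+1}\big(\partial^{(j-1)}-\partial^{(j)}\big)\nabla_{j-1}\cdots\nabla_1=\pm\,\Theta'\,\partial(\mathbf x)\pm\partial(\mathbf x')\,\Theta' .
$$
Both summands vanish in $\HH^d(F^*)\otimes_T\HH_0(F)$.
\end{proof}

\subsection{The conjecture of Cid-Ruiz, Polini and Ulrich}
Let $S$ be a positively graded Noetherian ring with $S_0=T$, and let $\pi:S\to T$ be the projection. As in the Introduction, $\eta:S\otimes_TS\to S$ is multiplication, $\DD=\Ker\eta$, and $\varepsilon=1\otimes\pi$. The conjecture is stated under the following hypotheses.

\begin{setup}\label{setup_conj}
The ring $T$ is Gorenstein and local. The algebra $S$ is standard graded with $S_0=T$, perfect of codimension $d$ over $T[x_1,\dots,x_d]$, and $1$-weakly Gorenstein with respect to $\mm$.
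\end{setup}

In this setting $\HL^0(S)\cong\gHom_T(S,T)(-\delta)$ by Corollary \ref{cor_CPU}. So $\HL^0(S)$ is torsion-free over $T$, and $0:_S\mm\cong T$. If $T$ is a domain, then $\rank_T(S)$ is finite because $S$ has codimension $d$.

The proof of (C2) reduces to the case of a field. There it is a trace computation that goes back to Scheja and Storch \cite{SS}; compare \cite[Proposition 2.16(v)]{CPU}.

\begin{theorem}\label{thm_C2}
Suppose that $T=S_0$ is a domain, that $\rank_T(S)$ is finite, and that $\HL^0(S)$ is torsion-free over $T$. Then
$$
\eta(\Delta)=\rank_T(S)\cdot\varepsilon(\Delta)\qquad\text{for every }\Delta\in0:\DD .
$$
In particular, {\rm (C2)} holds in Setup \ref{setup_conj}.
\end{theorem}

\begin{proof}
We may assume that $\Delta$ is homogeneous, of degree $a$. Let $v\in S$ be homogeneous of degree greater than $a$. In the equation $(v\otimes1)\Delta=(1\otimes v)\Delta$, the left side lies in $S_{>a}\otimes_TS$ and the right side in $S_{\le a}\otimes_TS$. So both sides vanish. Hence $v$ annihilates $\eta(\Delta)$ and $\varepsilon(\Delta)$, and these two elements belong to $\HL^0(S)$.

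As $\HL^0(S)$ is torsion-free, we may replace $T$ by its field of fractions. Let $\{v_l\}$ be a basis of $S$ over $T$, with dual basis $\{v_l^*\}$. Then
$$
\eta(\Delta)=\sum_l(1\otimes v_l^*)\big((v_l\otimes1)\Delta\big)=\sum_l(1\otimes v_l^*)\big((1\otimes v_l)\Delta\big)=(1\otimes\mathrm{Tr}_{S/T})(\Delta).
$$
Since $\mm$ is now nilpotent, $\mathrm{Tr}_{S/T}=\rank_T(S)\cdot\pi$.
\end{proof}

\begin{theorem}\label{thm_C1}
Let $\kk$ be a field, $T=\kk[s,t]_{(s,t)}$, and $S=T[x_1,x_2]/(sx_2-tx_1,\,x_1^2,\,x_1x_2)$. Then $S$ is as in Setup \ref{setup_conj}, and
$$
0:_S\mm=Tx_1,\qquad \varepsilon(0:\DD)=(s,t)\,x_1\ne Tx_1 .
$$
In particular, {\rm (C1)} is false.
\end{theorem}

\begin{proof}
The defining ideal of $S$ is generated by the maximal minors of
$$
\varphi=\begin{pmatrix}s&t&x_1\\x_1&x_2&0\end{pmatrix},
$$
and its radical $(x_1,x_2)\cap(x_1,s)$ has height two. So $S$ is perfect of codimension two, and $\omega_S$ is the cokernel of $\varphi$. The image $y$ of the second basis vector is homogeneous, and $\omega_S/Sy\cong S/(s,t,x_1)$. The support of this module contains no minimal prime of $S$, and it meets $V(\mm)$ only in the prime $(s,t,x_1,x_2)$, of height two. Thus $S$ is $1$-weakly Gorenstein.

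The module $0:_S\mm$ is cyclic over $T$ and contains $x_1\notin(s,t)S$. Hence it equals $Tx_1$. Also $\varepsilon(0:\DD)\subset Tx_1$, because $\varepsilon(\DD)=\mm$.

Suppose that $\varepsilon(\Delta)=x_1$ for some $\Delta\in0:\DD$. Passing to the component of degree one, we may write $\Delta=x_1\otimes1+1\otimes v$ with $v\in S_1$. The component in $S_1\otimes_TS_1$ of the equation $(x_2\otimes1-1\otimes x_2)\Delta=0$ reads
$$
x_2\otimes v=x_1\otimes x_2 .
$$
This is impossible modulo $(s,t)$, since $x_1,x_2$ form a basis of $S_1\otimes_T\kk$. Therefore $\varepsilon(0:\DD)\subset(s,t)x_1$.

For the reverse inclusion, let $\Gamma=x_1\otimes1+1\otimes x_1$. The two generators of $\DD$ multiply $\Gamma$ to $0$ and to $x_2\otimes x_1-x_1\otimes x_2$. The relation $sx_2=tx_1$ shows that $s$ and $t$ annihilate the latter element. So $s\Gamma$ and $t\Gamma$ lie in $0:\DD$.
\end{proof}

\begin{remark}
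A substitute for (C1) always holds in $\omega_S\otimes_TS$. In Setup \ref{setup_conj}, let $F$ be the minimal free resolution of $S$, and let $\Delta_0\in\omega_S\otimes_TS$ be the image of $\Theta_d$. By Proposition \ref{prop_Theta}, $\DD\Delta_0=0$, and $u\mapsto(1\otimes u)(\Delta_0)$ is an isomorphism $\gHom_T(S,T)\to\HL^0(\omega_S)$. In particular, $(1\otimes\pi)(\Delta_0)$ generates $0:_{\omega_S}\mm$. Hence (C1) is true when $S$ is Gorenstein.
\end{remark}

\section{The dual of the approximation complex}\label{sec_Z}

In this section we map the approximation complex of an arbitrary ideal of height at least two to its dual, and we compute the cone of this map.

\begin{setup}\label{setup_Z}
Let $(R,\mm)$ be a Gorenstein local ring of dimension $d$, or else a standard graded polynomial ring $\kk[x_1,\dots,x_d]$ over a field with its irrelevant ideal (the \emph{graded case}). Let $I=(f_1,\dots,f_n)$ be a proper ideal of height $g\ge2$. In the graded case, the $f_a$ are forms of one degree $D$. Set
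$$
B=R[y_1,\dots,y_n],\qquad\nn=(y_1,\dots,y_n),\qquad S=\Sym(I),\qquad\beta=n-g+1 .
$$
Let $K_i$, $Z_i$ and $H_i$ be the terms, cycles and homology of the Koszul complex of $f_1,\dots,f_n$. Unless stated otherwise, degree means $\mathbf y$-degree, and $[N]_j$ is the component of degree $j$. In the graded case all modules are bigraded, and the basis of $K_i$ has $\mathbf x$-degree zero.
\end{setup}

For $k\ge0$, the ideal $I$ satisfies $\mathrm{SD}_k$ if $\depth H_i\ge\min\{d-g,\,d-n+i+k\}$ for all $i$. It is \emph{strongly Cohen-Macaulay} if this holds for all $k$. It satisfies $G_d$ if $\mu(I_\qq)\le\HT\qq$ for all $\qq\in V(I)$ with $\HT\qq<d$. It satisfies $F_0$ if $\mu(I_\qq)\le\HT\qq+1$ for all primes $\qq$, and \emph{$F_0$ on the punctured spectrum} if this holds whenever $\HT\qq<d$.

The approximation complex $\cZ$ has terms $\cZ_i=Z_i\otimes_RB(-i)$ for $0\le i\le n-1$. It is a differential graded subalgebra of the Koszul complex of $y_1,\dots,y_n$ over $B$, and $\HH_0(\cZ)=S$ (see \cite{HSV}). Let $E^\bullet$ be a minimal (graded) injective resolution of $R$, and define
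$$
W=\Hom_B\big(\cZ,\,E^\bullet\otimes_RB(-\beta)\big)[n-1].
$$
In the graded case, the twist $(-\beta)$ stands for $(-(g-1)D,-\beta)$. The higher $\Ext$ modules from $Z_i\otimes_RB$ to $E^r\otimes_RB$ vanish, so $W$ represents $\RHom_B(\cZ,B(-\beta))[n-1]$. It is a bounded differential graded $\cZ$-module, and its homology modules are finitely generated over $S$.

\begin{lemma}\label{lem_W}
Assume Setup \ref{setup_Z}, and let $\pp\in\Spec R$.
\begin{enumerate}[\rm (i)]
\item $[\Tor^B_p(\cZ,R)]_j=0$ for $j\ne p$, and $[\Tor^B_p(W,R)]_j\cong\Ext_R^{\,g-2+j-p}(Z_{\beta-j},R)$ as $R$-modules.
\item The complex $[W]_j$ has a finite filtration whose factors are finite direct sums of the complexes $\RHom_R(Z_{\beta-l},R)[g-2+l]$ with $2-g\le l\le j$. Hence $\depth\,([W]_j)_\pp\ge\HT\pp-g+2-j$.
\item If $\pp\not\supset I$, then $\cZ_\pp\simeq S_\pp\cong R_\pp[t]$ and $W_\pp\simeq S_\pp(g-2)$.
\end{enumerate}
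\end{lemma}

\begin{proof}
The complex $W$ is the total complex of a double complex with columns
$$
\Hom_R(Z_i,E^\bullet)\otimes_RB(i-\beta)\,[n-1-i].
$$
The column with $i=\beta-l$ is generated in degree $l$, and its shift is $g-2+l$. This gives (ii). The terms of $\cZ$ and $W$ are extended from $R$, so their higher $\Tor$ modules with $R=B/\nn$ vanish. The differential of $\cZ$ and the maps between the columns are zero modulo $\nn$, which gives (i).

If $\pp\not\supset I$, the Koszul complex of $f_1,\dots,f_n$ is split exact at $\pp$. Then $\cZ_\pp$ is the Koszul complex of $n-1$ linear forms that are part of a basis of $[B_\pp]_1$, and (iii) follows.
\end{proof}

Next we determine $W$ in nonpositive degrees.

\begin{lemma}\label{lem_w}
We have $[W]_j=0$ for $j<2-g$. For $2-g\le j\le0$, the only homology of $[W]_j$ is a free module $[\HH_0(W)]_j=Rw_j$ of rank one. The generators can be chosen so that
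$$
y_aw_j=f_aw_{j+1}\qquad\text{for }1\le a\le n\text{ and }2-g\le j<0 .
$$
In the graded case, $w_0$ has bidegree $(0,0)$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem_W}(ii). Let $2-g\le l\le j\le0$. Since $H_i=0$ for $i\ge\beta$, the complex $K_n\to\dots\to K_{\beta-l+1}$ is a free resolution of $Z_{\beta-l}$ of length $g-2+l$. By Lemma \ref{lem_W}(ii), $[W]_j$ is a perfect complex with no cohomology in positive degrees, and it has depth at least two at every prime of $V(I)$. On $U=\Spec R\setminus V(I)$ it is an invertible module in cohomological degree zero, by Lemma \ref{lem_W}(iii). So \eqref{eq_inf} shows that $[W]_j$ is quasi-isomorphic to a module $N$.

Taking determinants in a finite free resolution of $N$ gives $N|_U\cong\mathcal O_U$. Both $N$ and $R$ have depth at least two along $V(I)$. Hence $N=\Gamma(U,N)\cong\Gamma(U,\mathcal O_U)=R$.

Choose generators $w_j$, homogeneous in the graded case, and write $y_aw_j=c_aw_{j+1}$ with $c_a\in R$. The relations $f_ay_{a'}=f_{a'}y_a$ of $S$ give $f_ac_{a'}=f_{a'}c_a$. As $\grade I\ge2$, there is $c\in R$ with $c_a=cf_a$ for all $a$. By Lemma \ref{lem_W}(iii), $c$ is a unit on $U$, hence a unit of $R$. So we may rescale $w_{j+1}$. In the graded case $Z_{n-1}\cong R(-D)$, so $w_{2-g}$ has $\mathbf x$-degree $(g-2)D$. Thus $w_j$ has $\mathbf x$-degree $-jD$.
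\end{proof}

Choose a homogeneous cycle of $W$ that represents $w_0$. Multiplication by it is a homogeneous chain map
$$
\psi:\cZ\longrightarrow[W]_{\ge0}\subset W .
$$
Let $C$ be the cone of $\psi:\cZ\to[W]_{\ge0}$. The following theorem is the main result of this section.

\begin{theorem}\label{thm_cone}
Assume Setup \ref{setup_Z}.
\begin{enumerate}[\rm (i)]
\item There are isomorphisms of $R$-modules
$$
[\Tor_p^B(C,R)]_j\;\cong\;\begin{cases}\Ext_R^{\,g-2+j-p}(Z_{\beta-j},R)&\text{if }j>p,\\0&\text{if }j\le p.\end{cases}
$$
\item For $k\ge0$, the ideal $I$ satisfies $\mathrm{SD}_k$ if and only if $\HH_p(C)=0$ for all $p<k$. In particular, $I$ is strongly Cohen-Macaulay if and only if $C$ is exact.
\item Let $\pp\in\Spec R$, and suppose that $p$ is the least integer with $\HH_p(C)_\pp\ne0$. Then $\HH_p(C)_\pp$ is generated in degrees at most $p+\HT\pp-g$.
\end{enumerate}
\end{theorem}

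\begin{proof}
(i) By Lemma \ref{lem_W}(iii), $C$ is exact outside $V(I)$. Let $\pp\in V(I)$. Each $Z_i$ is a second syzygy, so $\depth\,(Z_i)_\pp\ge2$. The complex $[\cZ]_j$ lies in homological degrees at most $j$, so its depth at $\pp$ is at least $2-j$. The same bound holds for $[W]_j$ by Lemma \ref{lem_W}(ii). Hence $\depth\,([C]_j)_\pp\ge1-j$, and \eqref{eq_inf} gives $[\HH_p(C)]_j=0$ for $j\le p$. Computing $\Tor$ with the Koszul resolution of $R$, which is linear, we obtain $[\Tor^B_p(C,R)]_j=0$ for $j\le p$.

Now let $j>p$. By Lemma \ref{lem_W}(i), $\Tor_p^B(\cZ,R)$ and $\Tor_{p-1}^B(\cZ,R)$ vanish in degree $j$. By Lemma \ref{lem_w}, $W/[W]_{\ge0}$ is quasi-isomorphic to a module concentrated in negative degrees. So its $\Tor_p$ and $\Tor_{p+1}$ with $R$ also vanish in degree $j$. Therefore
$$
[\Tor^B_p(C,R)]_j\cong[\Tor^B_p([W]_{\ge0},R)]_j\cong[\Tor^B_p(W,R)]_j,
$$
and we apply Lemma \ref{lem_W}(i).

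(ii) By the graded Nakayama lemma, $\HH_p(C)=0$ for all $p<k$ if and only if $\Tor^B_p(C,R)=0$ for all $p<k$. By (i), this says that $\Ext^q_R(Z_i,R)=0$ whenever $q>\max\{g-2,\,n-1-i-k\}$. By local duality, it is equivalent to
\begin{equation}\label{eq_cycles}
\depth Z_i\ \ge\ z_i:=\min\{d-g+2,\ d-n+i+k+1\}\qquad\text{for all }i .
\end{equation}
The condition $\mathrm{SD}_k$ reads $\depth H_i\ge z_{i+1}-2$ for all $i$. The exact sequences $0\to Z_{i+1}\to K_{i+1}\to Z_i\to H_i\to0$ give
\begin{align*}
\depth H_i&\ge\min\{\depth Z_i,\ d-1,\ \depth Z_{i+1}-2\},\\
\depth Z_{i+1}&\ge\min\{d,\ \depth Z_i+1,\ \depth H_i+2\}.
\end{align*}
Note that $z_{i+1}\le\min\{d,z_i+1\}$. So the first inequality shows that \eqref{eq_cycles} implies $\mathrm{SD}_k$. The second gives the converse by induction on $i$, starting from $Z_0=R$.

(iii) Here $\pp\in V(I)$ and $\HH_p(C)_\pp\otimes_BR=\Tor^B_p(C,R)_\pp$. Since $\depth\,(Z_i)_\pp\ge2$, we have $\Ext^q_R(Z_i,R)_\pp=0$ for $q>\HT\pp-2$. Now use (i).
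\end{proof}

The condition $F_0$ enters only through the next lemma. The acyclicity statement in it is classical (see \cite{HSV}).

\begin{lemma}\label{lem_F0}
Let $\pp\in\Spec R$. Suppose that $I_\pp$ satisfies $F_0$ and that $\HH_p(C)_\pp=0$ for $p\le0$. Then $\cZ_\pp$ is acyclic, the associated primes of $S_\pp$ in $B_\pp$ have height $n-1$, and $C_\pp$ is exact.
\end{lemma}

\begin{proof}
We localize at $\pp$. A prime of $B$ in the support of $S$ that lies over $\qq\in\Spec R$ has height at least
\begin{equation}\label{eq_height}
\HT\qq+n-\mu(I_\qq)\ \ge\ n-1 .
\end{equation}
So $\Ext^q_B(N,B)=0$ for $q<n-1$ and every finitely generated $S$-module $N$. Applying this to the homology of $\cZ$ gives $\HH_p(W)=0$ for $p>0$. The hypothesis on $C$ and Lemma \ref{lem_w} give $\HH_p(W)=0$ for $p<0$. Thus $W\simeq\omega:=\HH_0(W)$.

By biduality, $\cZ\simeq\RHom_B(\omega,B(-\beta))[n-1]$, and this complex has no homology in positive homological degrees. So $\cZ$ is acyclic, and $\Ext_B^q(S,B)=0$ for $q\ne n-1$. It follows that $S$ is Cohen-Macaulay of pure codimension $n-1$, with canonical module $\omega$.

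The only possible homology of $C$ is now $\HH_1(C)=0:_Sw_0$. Since $\HH_0(C)=0$, we have $Sw_0=[\omega]_{\ge0}\supset\nn^{g-2}\omega$. As $\omega$ is faithful, $\nn^{g-2}$ annihilates $0:_Sw_0$. But $\nn$ has height $n$, so it lies in no associated prime of $S$. Hence $0:_Sw_0=0$.
\end{proof}

\begin{remark}\label{rem_F0}
Suppose that $I$ satisfies $\mathrm{SD}_1$.

(i) If $I$ satisfies $F_0$, then $C$ is exact. So $I$ is strongly Cohen-Macaulay, and in particular it satisfies $\mathrm{SD}_2$. We claim no novelty for this consequence; criteria of this kind are due to Miller, Rahmati and Striuli \cite[Section 3]{MRS}.

(ii) If $I$ satisfies $G_d$, then \eqref{eq_height} is strict for the primes $\qq\in V(I)$ of height less than $d$. So no associated prime of $S$ lies over such a prime. This recovers the known equality $\cA=\HL^0(S)$, where $\cA=\HH^0_I(S)$ is the kernel of the map onto the Rees algebra.
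\end{remark}

\section{Dualities for blowup algebras with any number of generators}\label{sec_blowup}

In this section we apply local cohomology to the map $\psi$.

\begin{setup}\label{setup_blowup}
In addition to Setup \ref{setup_Z}, set $e=n-1-d$ and
$$
\cZ^\dagger=\Hom_B\big(\cZ,\HL^d(R)\otimes_RB(-\beta)\big).
$$
In the graded case, let $T=\kk[y_1,\dots,y_n]$ and $\delta=(g-1)D-d$. Then $\cZ$ is a complex of free $T$-modules and $\HL^d(B)\cong\gHom_T(B,T)(d,0)$, so that
$$
\HH^{i+e}(\cZ^\dagger)\;\cong\;\gExt_T^{\,i+e}(\cZ,T)(-\delta,-\beta).
$$
\end{setup}

The terms of $W$ are acyclic for $\Gamma_\mm$, and $\Gamma_\mm(E^\bullet)=\HL^d(R)[-d]$. Hence $\RG(W)=\cZ^\dagger[e]$, and $\psi$ induces homogeneous maps
$$
\theta^i:\ \HL^i(\cZ)\longrightarrow\HL^i(W)=\HH^{i+e}(\cZ^\dagger).
$$
The term of $\cZ^\dagger$ in position $i+e$ is generated in degree $\beta-e-i=d-g+2-i$. Therefore
\begin{equation}\label{eq_low}
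[\HH^{i+e}(\cZ^\dagger)]_j=0\qquad\text{for } i+j\le d-g+1 .
\end{equation}

\begin{theorem}\label{thm_SD1}
Assume Setup \ref{setup_blowup}. Suppose that $I$ satisfies $F_0$ on the punctured spectrum, and that it satisfies $\mathrm{SD}_1$. Then $\HL^i(\cZ)=\HL^i(\Sym(I))$ for $i\ge0$, and the maps
$$
\theta^i:\ \HL^i(\Sym(I))\longrightarrow\HH^{i+e}(\cZ^\dagger)
$$
have the following properties.
\begin{enumerate}[\rm (i)]
\item $\theta^i$ is bijective for $1\le i\le d-1$.
\item $\theta^0$ is surjective. Its kernel is the ideal generated by $[\HL^0(\Sym(I))]_{\le d-g+1}$, and it is zero if $I$ satisfies $\mathrm{SD}_2$.
\item $\theta^d$ is injective, and its cokernel is $\HL^d(R)^{\oplus(g-2)}$ as an $R$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm_cone}(ii), $\HH_p(C)=0$ for $p\le0$. By Lemma \ref{lem_F0}, all the modules $\HH_p(C)$ are $\mm$-torsion, and so is $\HH_p(\cZ)$ for $p>0$. Hence $\HL^i(C)=\HH_{-i}(C)$ for all $i$, and $\HL^i(\cZ)=\HL^i(S)$ for $i\ge0$. We obtain exact sequences
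$$
\HH_{1-i}(C)\to\HL^i(S)\to[\HL^i(W)]_{\ge0}\to\HH_{-i}(C)=0\qquad\text{for } i\ge0 .
$$
By Lemma \ref{lem_w}, $[\HL^i(W)]_{<0}\cong\HL^i(R)^{\oplus(g-2)}$, which vanishes for $i\neq d$. This proves (i), (iii), and the surjectivity of $\theta^0$.

The kernel of $\theta^0$ is the image of $\HH_1(C)$. This module vanishes under $\mathrm{SD}_2$, and in general it is generated in degrees at most $d-g+1$ by Theorem \ref{thm_cone}(iii). Conversely, $\theta^0$ is zero in those degrees by \eqref{eq_low}.
\end{proof}

Part (iii) shows that the range $i\le d-1$ cannot be enlarged when $g\ge3$. The next theorem shows that the depth hypothesis cannot be weakened.

\begin{theorem}\label{thm_SD2}
Assume Setup \ref{setup_blowup}, and suppose that $I$ satisfies $F_0$ on the punctured spectrum. The following are equivalent:
\begin{enumerate}[\rm (a)]
\item $I$ satisfies $\mathrm{SD}_2$.
\item There are homogeneous isomorphisms $\HL^i(\Sym(I))\cong\HH^{i+e}(\cZ^\dagger)$ for $0\le i\le d-1$.
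\item $\depth\Sym^j(I)\ge d-g+2-j$ for $1\le j\le d-g+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm_SD1} shows that (a) implies (b), and \eqref{eq_low} shows that (b) implies (c).

Assume (c). The inequality is automatic for the other values of $j\ge0$. By local duality it says that $\Ext_R^q([S]_j,R)=0$ for $q>g-2+j$. So it localizes:
\begin{equation}\label{eq_depthS}
\depth\,([S]_j)_\pp\ge\HT\pp-g+2-j\qquad\text{for all } j\text{ and all }\pp .
\end{equation}

Suppose that (a) fails. By Theorem \ref{thm_cone}(ii), $\bigoplus_{p\le1}\HH_p(C)\ne0$. Let $\pp$ be minimal in the support of this module over $R$. Lemma \ref{lem_F0} applies at every prime strictly contained in $\pp$. So, after localizing at $\pp$, the homology of $C$ and the higher homology of $\cZ$ are $\pp$-torsion.

Let $p\le1$ be least with $\HH_p(C)\neq0$ in this localization. By Theorem \ref{thm_cone}(iii), $[\HH_p(C)]_j\ne0$ for some $j$ with $0\le j\le p+\HT\pp-g$. Since $1-p\ge0$, there is an exact sequence
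$$
\HH_\pp^{-p}([W]_j)\longrightarrow[\HH_p(C)]_j\longrightarrow\HH_\pp^{1-p}([\cZ]_j)=\HH_\pp^{1-p}([S]_j).
$$
By Lemma \ref{lem_W}(ii) and \eqref{eq_depthS}, both $[W]_j$ and $[S]_j$ have depth at least $\HT\pp-g+2-j\ge2-p$. So the outer terms vanish, a contradiction.
\end{proof}

\begin{remark}
(i) Let $n=d+1$, and suppose that $I$ satisfies $G_d$. Then $I$ satisfies $F_0$, so $\mathrm{SD}_1$ and $\mathrm{SD}_2$ are equivalent by Remark \ref{rem_F0}(i). Under these conditions $\cZ\simeq\Sym(I)$. Thus the implication from (a) to (b) specializes to \cite[Theorem 5.3(ii)]{CPU}. The converse shows that, among ideals with acyclic $\cZ$, the hypothesis $\mathrm{SD}_1$ of that theorem is necessary.

(ii) If $I$ is strongly Cohen-Macaulay, then $C$ is exact. So $\theta^i:\HL^i(\cZ)\to\HH^{i+e}(\cZ^\dagger)$ is bijective for every integer $i\ne d$, with no condition on the local numbers of generators.
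\end{remark}

\subsection{Explicit equations without division}
We now work in the graded case. We assume that $n\ge d+1$ and that $I$ satisfies $G_d$ and $\mathrm{SD}_1$. Then $\cA=\HL^0(S)$. Let $\cA'\subset\cA$ be the ideal generated by $[\cA]_{\le d-g+1}$. By Theorem \ref{thm_SD1}(ii), it is zero if $I$ satisfies $\mathrm{SD}_2$.

Let $F\to\cZ$ be a minimal bigraded free resolution over $B$. Since $\HH_p(W)=0$ for $p<0$, we have $F_q=0$ for $q\ge n$. So $\HH_0(W)$ is a quotient of $F_{n-1}^*(-(g-1)D,-\beta)$. Let
$$
\Delta_0\ \in\ \HH_0(W)\otimes_T\cZ_e=\HH_0(W)\otimes_\kk Z_e\,(0,-e)
$$
be the image of the element $\Theta_{n-1}\in F_{n-1}^*\otimes_TF_e$ of Setup \ref{setup_Theta}. It has bidegree $(\delta,\beta)$, so it lies in $[\HH_0(W)]_{d-g+2}\otimes_\kk Z_e$. As $[\HH_0(W)]_{\ge0}=Sw_0$, we can write
$$
\Delta_0=(w_0\otimes1)\,\Delta\qquad\text{with}\quad\Delta\in\Sym^{d-g+2}(I)\otimes_\kk Z_e\subset S\otimes_T\cZ_e
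$$
of $\mathbf x$-degree $\delta$. Concretely, one expresses $\Delta_0$ in terms of $w_{2-g},\dots,w_0$ and applies the rule $y_aw_j=f_aw_{j+1}$ of Lemma \ref{lem_w}. The \emph{Morley forms} of $I$ are the components of $\Delta$ with respect to the $\mathbf x$-degrees of the two factors.

\begin{theorem}\label{thm_Morley_Sym}
Under the assumptions of this subsection:
\begin{enumerate}[\rm (i)]
\item For every cocycle $u\in\gHom_T(\cZ_e,T)$, the element $(1\otimes u)(\Delta)$ lies in $\cA$. The map
$$
\gExt_T^{\,e}(\cZ,T)(-\delta,-\beta)\longrightarrow\cA/\cA',\qquad[u]\longmapsto(1\otimes u)(\Delta),
$$
is an isomorphism of bigraded $B$-modules.
\item If $n=d+1$, then the image $\overline\Delta$ of $\Delta$ in $S\otimes_TS$ lies in $0:\DD$, and $\varepsilon(\overline\Delta)$ generates $0:_S\mm$. Hence {\rm (C1)} holds for $\Sym(I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The modules $\HH_p(W)$ vanish for $p<0$, and they are $\mm$-torsion for $p>0$ by Lemma \ref{lem_F0}. So $\HL^0(W)=\HL^0(\HH_0(W))$, and $\theta^0$ is the map $a\mapsto aw_0$. The ideal $0:_Sw_0$ is a quotient of $\HH_1(C)$, hence it is $\mm$-torsion. By Theorem \ref{thm_SD1}(ii),
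$$
0:_Sw_0=\cA'\qquad\text{and}\qquad\cA w_0=\HL^0(\HH_0(W)).
$$
Both $F$ and $\cZ$ are bounded complexes of free $T$-modules, so their $T$-duals are quasi-isomorphic. By Proposition \ref{prop_Theta}(i) with $q=n-1$, the map
$$
[u]\longmapsto(1\otimes u)(\Delta_0)=(1\otimes u)(\Delta)\cdot w_0
$$
is an isomorphism from $\gExt^{\,e}_T(\cZ,T)(-\delta,-\beta)$ onto $\cA w_0$. The claim follows.

(ii) Now $e=0$. By Lemma \ref{lem_F0}, $C$ is exact and $\cZ$ is a linear free resolution of $S$ over $T$. We have an exact sequence
$$
0\to S\xrightarrow{\ w_0\ }\HH_0(W)\to Q\to0,
$$
where $Q$ is concentrated in negative $\mathbf y$-degrees. By linearity, $\Tor_1^T(Q,S)$ lives in nonpositive $\mathbf y$-degrees. So $S\otimes_TS\to\HH_0(W)\otimes_TS$ is injective in $\mathbf y$-degree $\beta>0$. By Proposition \ref{prop_Theta}(ii), this map sends each $(x_j-x_j')\overline\Delta$ to zero. Hence $\overline\Delta\in0:\DD$.

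Here $\cA'=0$, so (i) gives an isomorphism $\gHom_T(S,T)(-\delta,-\beta)\to\cA$. The annihilator of $\mm$ in the source is generated by $\pi$. Therefore $\varepsilon(\overline\Delta)=(1\otimes\pi)(\overline\Delta)$ generates $0:_S\mm$.
\end{proof}

\section{Applications to some families of ideals}\label{sec_families}

We finish with classes of ideals for which the hypotheses are easy to verify. We work in the graded case, with $n\ge d+1$.

\subsection{Zero dimensional and licci ideals}
An $\mm$-primary ideal is strongly Cohen-Macaulay and satisfies $G_d$. Licci ideals, which include perfect ideals of height two and Gorenstein ideals of height three, are strongly Cohen-Macaulay by a theorem of Huneke \cite{Hu}. So Theorem \ref{thm_Morley_Sym} has the following consequence.

\begin{corollary}
Suppose that $I$ is $\mm$-primary, or that $I$ is licci and satisfies $G_d$. Then
$$
\cA\;\cong\;\gExt_T^{\,n-1-d}(\cZ,T)\big(d-(g-1)D,\ g-1-n\big).
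$$
For each $a$, the module $\cA_{(a,*)}$ consists of the elements $(1\otimes u)(\Delta)$, where $u$ runs over the kernel of the matrix of linear forms
$$
\Hom_\kk\big((Z_e)_{\delta-a},\,T\big)\longrightarrow\Hom_\kk\big((Z_{e+1})_{\delta-a},\,T\big)
$$
dual to the differential of $\cZ$. For $a=0$, this gives the ideal of the image of the rational map $\mathbb P^{d-1}_\kk\dashrightarrow\mathbb P^{n-1}_\kk$ defined by $f_1,\dots,f_n$.
\end{corollary}

\subsection{Ideals of points}
For these ideals $\mathrm{SD}_1$ always holds, while $\mathrm{SD}_2$ may fail.

\begin{corollary}\label{cor_points}
Suppose that $R/I$ is Cohen-Macaulay of dimension one and that $I$ is generically a complete intersection. Then $\cA$ is generated by its elements of $\mathbf y$-degree two together with the elements $(1\otimes u)(\Delta)$ of Theorem \ref{thm_Morley_Sym}.
\end{corollary}

\begin{proof}
The ideal satisfies $G_d$. Since $d-g=1$, the condition $\mathrm{SD}_1$ asks only that $H_{n-g}$ and $H_{n-g-1}$ have positive depth. The self-duality of the Koszul complex gives a spectral sequence $\Ext_R^q(H_i,R)\Rightarrow H_{n-q-i}$ whose nonzero terms have $q\in\{g,g+1\}$. As $\Ext^{g+1}_R(H_0,R)=0$, it yields $H_{n-g-i}\cong\Ext^g_R(H_i,R)$ for $i=0,1$. These modules have positive depth. Now apply Theorem \ref{thm_Morley_Sym}(i), noting that $d-g+1=2$ and $[\cA]_{\le1}=0$.
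\end{proof}

\begin{example}
Let $I=(x_ax_b\mid 1\le a<b\le4)\subset\kk[x_1,\dots,x_4]$ be the ideal of the four coordinate points of $\mathbb P_\kk^3$, and let $y_{ab}$ correspond to $x_ax_b$. By the proof of Corollary \ref{cor_points}, $I$ satisfies $G_4$ and $\mathrm{SD}_1$. The quadric $y_{12}y_{34}-y_{13}y_{24}$ is a nonzero element of $\cA'$. Thus the kernel in Theorem \ref{thm_SD1}(ii), which is zero for $n=d+1$, can be nonzero already for $n=d+2$.
\end{example}

\end{document}
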